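\documentclass[reqno,11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\fP}{\mathfrak P}
\newcommand{\calL}{\mathcal L}
\newcommand{\gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\fla}{\mathrm{fl}}
\newcommand{\nr}{\mathrm{nr}}
\newcommand{\lra}{\longrightarrow}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{conjA}{Conjecture A}
\newtheorem*{conjB}{Conjecture B}
\newtheorem*{conjJ}{Jannsen's Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title{Short proofs for fine Selmer groups over global fields}
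\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ghosh, Jha and Shekhar proved that the dual fine Selmer group of an ordinary elliptic curve over the unramified $\Z_p$ extension of a rational function field of characteristic $p$ is a finitely generated $\Z_p$ module. We give a short proof, by showing that fine Selmer classes become unramified characters of a single curve. We also revisit their other two main results. We determine exactly when their pseudonullity statement holds, and give a counterexample to it in general. Over number fields we give a short proof of their theorem on Euler characteristics, with one extra hypothesis if the curve has a prime of split multiplicative reduction.
\end{abstract}
\maketitle

\section*{Introduction}
Let $p$ be a prime, assumed odd when we work over number fields. The fine Selmer group $R(E/F)$ of an elliptic curve $E$ over a number field $F$ consists of the $p^\infty$-Selmer classes that vanish at the primes above $p$. Coates--Sujatha \cite{cs} made two predictions about its Pontryagin dual in infinite towers. The first concerns the cyclotomic $\Z_p$ extension $F_\cyc$.

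\begin{conjA}
The $\Z_p$ module $R(E/F_\cyc)^\vee$ is finitely generated.
\end{conjA}

Ghosh--Jha--Shekhar \cite{gjs} introduced an analogous group $R^S(E/-)$ over $K=\FF(t)$, where $\FF$ is a finite field of characteristic $p$ (Definition \ref{def}). Their first main result is Conjecture A for the unramified $\Z_p$ extension $K_\infty/K$. The chief purpose of this article is to simplify its proof.

\medskip
\noindent{\bf Main results, part (a):} {\it We prove \cite[Theorem 3.7]{gjs} at full strength. If $E/K$ is ordinary and the finite set $S$ contains its bad and supersingular places, then $R^S(E/K_\infty)^\vee$ is a finitely generated $\Z_p$ module (Theorem \ref{thmA}).}
\medskip

The proof in \cite{gjs} starts from the cotorsion theorem of Ochiai--Trihan. It passes to $E[p]$, breaks $E[p]$ up by the connected-\'etale sequence, and compares three Selmer groups in flat cohomology. A second proof, which covers abelian varieties, is due to Ghosh--Ray--Suzuki \cite[Theorem 1.1]{grs}. This is the closest earlier work. We share its first step, that only the separable torsion $D$ of $E$ matters (\cite[Proposition 2.1]{grs}; see also Gonz\'alez-Avil\'es--Tan \cite{gt}). From there, \cite{grs} takes schematic closures of the separable torsion, extends them to quasi-finite flat group schemes on the complete curve, and proves inductively that these are \'etale. It then uses flat cohomology with supports, a comparison of $p$-torsion with $p^\infty$-torsion coefficients, and the finiteness theorem for constructible sheaves.

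We replace all of these later steps by two observations. A fine Selmer cocycle is unramified, because a formal group of height one has no $p$-torsion points in characteristic $p$. Also, the whole of $D$ is rational over one finite extension of $\bar\FF(t)$. Restricting to that extension, in the manner of \cite[\S3]{cs}, turns the cocycle into an unramified character. The classical bound on the $p$-rank of a curve then finishes the proof.

The second prediction of Coates--Sujatha is the following.

\begin{conjB}
Let $F_\infty/F$ be an admissible $p$-adic Lie extension whose Galois group $G$ has dimension at least $2$. If Conjecture A holds for $E$, then $R(E/F_\infty)^\vee$ is pseudonull over $\Z_p[[G]]$.
\end{conjB}

Its analogue is asserted in \cite[Theorems 3.14 and 3.19]{gjs} for the compositum of $K_\infty$ with a Carlitz $\Z_p^{d-1}$ extension ramified at one prime $\fP$, when $E$ has good ordinary reduction away from $\fP$. Further cases are discussed in \cite{gh} and \cite[Remark 7.3]{grs}.

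\medskip
\noindent{\bf Main results, part (b):} {\it In that setting the dual fine Selmer group is pseudonull if and only if a certain integer $r=r(E,\fP)$ vanishes, and it is then zero (Theorem \ref{thmB}). This is always the case if $\deg\fP=1$. For general $\fP$, the two theorems of \cite{gjs} are false as stated (Example \ref{ex}).}
\medskip

The method here is the one behind Crew's proof of the Deuring--Shafarevich formula \cite{cr}. The counterexample is a function field counterpart of those found by Hachimori--Sharifi \cite{hs} for class groups.

The third result, \cite[Theorem 1.10]{gjs}, deduces from Jannsen's conjecture that the fine Selmer group over a false Tate curve extension of a number field has an Euler characteristic.

\medskip
\noindent{\bf Main results, part (c):} {\it We give a short proof of this theorem for curves with no prime of split multiplicative reduction. For the remaining curves we fall short of the printed statement, since we need one more injectivity hypothesis (Theorem \ref{thmC}). The proof in \cite{gjs} has a gap for these same curves (Remark \ref{gap}).}
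\medskip

Like \cite{gjs}, we use a filtration due to Kato \cite[Proposition 4.2]{ka}, and we prove the case that we need. Applying it directly to the fine Selmer group removes Iwasawa cohomology, the Poitou--Tate sequence, Nekov\'a\v r's spectral sequence and Howson's rank formula from the argument.

Number fields are treated in \S\ref{s1} and function fields of characteristic $p$ in \S\ref{s2}. The two sections are independent. The complete proof of part (a) is in \S\ref{s21}. We do not discuss function fields of characteristic $\ell\ne p$.

\section{The Euler characteristic over number fields}\label{s1}
In this section $p$ is odd, $F$ is a number field containing $\mu_p$, and $E/F$ has good reduction at every prime above $p$. Fix an integer $m>1$ and put
\[
F_\infty=F(\mu_{p^\infty},m^{1/p^\infty}),\quad G=\gal(F_\infty/F),\quad H=\gal(F_\infty/F_\cyc),\quad \Gamma=G/H.
\]
Both $H$ and $\Gamma$ are isomorphic to $\Z_p$, and $G$ acts on $H$ through the cyclotomic character $\chi_p$. We write $M(k)$ for the twist of $M$ by $\chi_p^k$.

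Let $S$ be a finite set of places containing the infinite places, the divisors of $pm$ and the bad primes of $E$. Let $G_S(L)$ be the Galois group over $L$ of the maximal extension of $F$ unramified outside $S$. Put $A=E_{p^\infty}$ and $V=T_pE\otimes\Q_p$. The group $R(E/L)$ consists of the classes in $H^1(G_S(L),A)$ that vanish at all places above $S$. One says that $\chi(G,M)$ \emph{exists} if every $H^i(G,M)$ is finite.

\begin{lemma}\label{alg}
Let $Y$ be a compact $\Z_p[[G]]$ module such that $Y(k)_G$ is finite for all $k\geq0$. Then $H_i(G,Y)$ is finite for all $i$.
\end{lemma}
\begin{proof}
Let $\gamma$ and $h$ be topological generators of $\Gamma$ and $H$. Let $\mathcal C$ be the class of finitely generated $\Z_p[[\Gamma]]$ modules whose localisations at the primes $(\gamma-\chi_p(\gamma)^{-k})$, $k\ge0$, all vanish. It is stable under subquotients, extensions and $M\mapsto M(1)$, and its members have finite $\Gamma$-homology. By Nakayama's lemma, $Y$ is finitely generated over the Noetherian ring $\Z_p[[G]]$, and $Y_H\in\mathcal C$. By the Hochschild--Serre spectral sequence, it remains to show that $H_1(H,Y)\in\mathcal C$.

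Put $x=h-1$, so that $H_1(H,Y)=Y[x](1)$. For $g\in G$ we have $gxg^{-1}=u_gx$, where $u_g\in\Z_p[[x]]^\times$ has constant term $\chi_p(g)$. Hence $x^iY$ and $Y[x^i]$ are submodules, and $x^i$ induces a surjection $Y_H(i)\to x^iY/x^{i+1}Y$. So $x^iY/x^{i+1}Y\in\mathcal C$. Choose $n$ with $Y[x^n]=Y[x^{n+1}]$. Then $Y[x]\cap x^nY=0$, so the modules $Y[x]\cap x^iY$ form a finite filtration of $Y[x]$ with quotients in $\mathcal C$. Thus $Y[x](1)\in\mathcal C$.
\end{proof}

For $k\geq 0$, consider the condition
\begin{equation}\tag{$J_k$}
H^1(G_S(F),V(-k))\lra\bigoplus_{v\mid p}H^1(F_v,V(-k))\quad\text{is injective.}
\end{equation}
Comparing coranks, it holds if and only if the same map with coefficients $A(-k)$ has finite kernel.

\begin{proposition}\label{crit}
If $(J_k)$ holds for all $k\ge0$, then $\chi(G,R(E/F_\infty))$ exists.
\end{proposition}
\begin{proof}
We use the extension of Imai's theorem by Kubo--Taguchi \cite[Theorem 1.1]{kt}: an abelian variety with good reduction over a $p$-adic field has finite torsion over the extension generated by all $p$-power roots of all elements of that field. So $A(F_{\infty,w})$ is finite for $w\mid p$, and hence so is $A(F_\infty)$. Recall also that a compact $p$-adic Lie group has finite cohomology groups with finite coefficients.

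Write $R=R(E/F_\infty)$. The cokernel of the restriction map
\[
\rho:H^1(G_S(F),A(-k))\lra H^1(G_S(F_\infty),A(-k))^G
\]
embeds in the finite group $H^2(G,A(F_\infty)(-k))$. At each $v\mid p$, a class in $\rho^{-1}(R(-k)^G)$ localises into the finite group $H^1(F_{\infty,w}/F_v,A(F_{\infty,w})(-k))$. By $(J_k)$ there are only finitely many such classes. Hence $R(-k)^G$ is finite. Its dual is $R^\vee(k)_G$, so Lemma \ref{alg} applies to $Y=R^\vee$.
\end{proof}

We recall \cite[Question 2]{j} in the form assumed in \cite{gjs}.

\begin{conjJ}
If a $p$-adic representation $W$ of $G_S(F)$ comes from geometry and is pure of weight different from $-1$, then $H^1(G_S(F),W^*(1))$ injects into $\prod_{v\in S}H^1(F_v,W^*(1))$.
\end{conjJ}

\begin{theorem}\label{thmC}
Suppose that $R(E/F)$ is finite and that Jannsen's Conjecture holds. If $E/F$ has a prime of split multiplicative reduction, suppose also that $(J_1)$ holds. Then $\chi(G,R(E/F_\infty))$ exists.
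\end{theorem}
\begin{proof}
For every $k\ge0$, the group $H^1(G_S(F),V(-k))$ injects into $\prod_{v\in S}H^1(F_v,V(-k))$. For $k=0$ this is the finiteness of $R(E/F)$. For $k\ge1$ it is the conjecture for $W=V(k)$, which has weight $-1-2k$.

The infinite places contribute nothing. At a finite place $v\nmid p$, local duality and the local Euler characteristic formula give
\[
\dim H^1(F_v,V(-k))=\dim H^0(F_v,V(-k))+\dim H^0(F_v,V(k)).
\]
If the reduction is potentially good, both terms vanish because the Frobenius weights are odd. Otherwise, by Tate's uniformisation, the only stable line in $V$ is $\Q_p(1)\otimes\epsilon$, where $\epsilon^2=1$, and $\epsilon=1$ exactly when the reduction is split multiplicative. So $H^1(F_v,V(-k))=0$ unless $k=1$ and $v$ is split multiplicative. Hence every $(J_k)$ holds, and Proposition \ref{crit} applies.
\end{proof}

\begin{remark}\label{gap}
Suppose that $E$ has split multiplicative reduction at $v$. The proof of \cite[Proposition 1.7]{gjs} requires the group
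\[
H^2_{\mathrm{Iw}}(T_pE/F_\cyc)(k)_\Gamma\cong H^2(G_S(F),T_pE(k))
\]
to be finite for all $k\ge1$. It is infinite for $k=1$. Indeed, $H^0(F,V(-1))=0$, so by Poitou--Tate duality $H^2(G_S(F),V(1))$ surjects onto $H^2(F_v,V(1))=H^0(F_v,V(-1))^*\neq0$. The difficulty is not visible in \cite{gjs} because the twist is not inverted there on passing to the Pontryagin dual. Condition $(J_1)$ follows from the vanishing of $H^1_f(F,V(-1))$ predicted by the Bloch--Kato conjectures. We have not been able to deduce it from Jannsen's Conjecture in the form above.
\end{remark}

\section{Fine Selmer groups in characteristic $p$}\label{s2}
Now $p$ is any prime, $\FF$ is a finite field of characteristic $p$, and $K=\FF(t)$. Let $\kappa$ be the $\Z_p$ extension of $\FF$ and put $K_\infty=\kappa(t)$. Note that $\gal(\bar\FF/\kappa)$ has order prime to $p$. Let $E/K$ be an ordinary elliptic curve, and let $S$ be a finite set of places outside which $E$ has good ordinary reduction. All algebraic extensions of $K$ are taken inside a separable closure $K^s$.

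\begin{definition}[{\cite[Definition 3.1]{gjs}}]\label{def}
For $L/K$ finite, $R^S(E/L)$ is the group of classes in $H^1_\fla(L,E_{p^\infty})$ that vanish in $H^1_\fla(L_w,E_{p^\infty})$ for $w$ above $S$, and that lie in the image of the Kummer map, that is, vanish in $H^1(L_w,E)$, for all other $w$. For infinite $L/K$ one takes the direct limit over finite subextensions.
\end{definition}

Put $D=E(K^s)[p^\infty]$. As a group, it embeds in $\Q_p/\Z_p$. Write $H^1(L,D)$ for the cohomology of $G_L=\gal(K^s/L)$, and $H^1_\nr(L,D)$ for the subgroup of classes that vanish on every inertia subgroup. Inflation and restriction give
\begin{equation}\label{infres}
H^1(L,D)=\ker\big(H^1_\fla(L,E_{p^\infty})\lra H^1_\fla(K^s,E_{p^\infty})\big).
\end{equation}

\subsection{The analogue of Conjecture A}\label{s21}

\begin{lemma}\label{unr}
If $S\neq\emptyset$, then $R^S(E/L)\subset H^1_\nr(L,D)$ for every $K\subset L\subset K^s$.
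\end{lemma}
\begin{proof}
We may assume that $L/K$ is finite. Each completion $L_w$ is a separable extension of $L$. So every $L_w^s$-point of a finite $L$-scheme is defined over $K^s$. In particular $E(L_w^s)[p^\infty]=D$, and $H^1(L_w,D)$ injects into $H^1_\fla(L_w,E_{p^\infty})$ as in \eqref{infres}.

As $S\ne\emptyset$, a class in $R^S(E/L)$ is represented by a torsor under some $E[p^n]$ that has a point in some $L_w$. The torsor is a finite $L$-scheme, so it has a point in $K^s$. By \eqref{infres}, the class is given by a cocycle $c:G_L\to D$.

If $w$ lies above $S$, then $c$ is trivial in $H^1(L_w,D)$ by the injectivity just noted. For any other $w$, there is $Q\in E(L_w^s)$ such that $c(\sigma)=\sigma Q-Q$ on the decomposition group. For $\sigma$ in the inertia group, $c(\sigma)$ is therefore a $p$-power torsion point of the formal group of $E$ at $w$. Since the characteristic is $p$ and the reduction is ordinary, multiplication by $p$ on the formal group is $T^p$ times a unit power series. Its only zero is $T=0$, so $c(\sigma)=0$.
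\end{proof}

The next fact is classical.

\begin{lemma}\label{split}
The field $N$ generated over $\bar\FF(t)$ by the points of $D$ is a finite extension of $\bar\FF(t)$.
\end{lemma}
\begin{proof}
We may assume that $D$ is infinite. Let $P\in D$ have order $p^n$ and put $E'=E/\langle P\rangle$, a curve over $K^s$. The dual isogeny $E'\to E$ is purely inseparable of degree $p^n$, so $j(E)=j(E')^{p^n}$. Thus $j(E')$ is both separable and purely inseparable over $K$, and lies in $K$. As $n$ is arbitrary, $j(E)\in\FF$. So over a finite separable extension of $K$, the curve $E$ becomes isomorphic to a curve defined over $\FF$. All torsion points of that curve are defined over $\bar\FF$.
\end{proof}

\begin{theorem}\label{thmA}
The $\Z_p$ module $R^S(E/K_\infty)^\vee$ is finitely generated.
\end{theorem}
\begin{proof}
Suppose that $S\ne\emptyset$. Let $C$ be the smooth projective curve over $\bar\FF$ with function field $N$, and let $g$ be its genus. By Lemma \ref{unr}, restriction to $N$ is a map
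\[
R^S(E/K_\infty)\lra H^1_\nr(N,D)=\Hom(\pi_1(C),D).
\]
Its kernel lies in $H^1(\gal(N/K_\infty),D)$. This group is finite, because the Sylow $p$-subgroups of $\gal(N/K_\infty)$ are finite. The $p$-torsion of the target embeds in $\Hom(\pi_1(C),\Z/p\Z)$. By Artin--Schreier theory, the latter is the group of Frobenius-fixed vectors in $H^1(C,\mathcal O_C)$, so it has order at most $p^g$. Hence $R^S(E/K_\infty)[p]$ is finite, and Nakayama's lemma gives the result.

In the degenerate case $S=\emptyset$, the curve $E$ has good reduction on all of $\PP^1$, so it is constant over $\bar\FF(t)$. There $E_{p^\infty}\cong\mu_{p^\infty}\times\Q_p/\Z_p$, and local Kummer classes extend over the valuation rings. A Selmer class thus restricts to a pair consisting of an element of $\bar\FF(t)^\times\otimes\Q_p/\Z_p$ with trivial divisor and a character of $\pi_1(\PP^1_{\bar\FF})$. Both are trivial. As $\bar\FF(t)/K_\infty$ has degree prime to $p$, we get $R^S(E/K_\infty)=0$.
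\end{proof}

\begin{remark}
For $S\neq\emptyset$, the same proof works over any global function field of characteristic $p$. If $j(E)$ is not constant, then $D$ is finite and the proof shows that $R^S(E/K_\infty)$ is finite. Both statements are also in \cite{grs}.
\end{remark}

\subsection{Pseudonullity over $\Z_p^d$ extensions}\label{s22}
Above $K_\infty$, the inclusion of Lemma \ref{unr} is an equality (compare \cite[Proposition 4.3]{grs}).

\begin{lemma}\label{equal}
Let $S\ne\emptyset$ and $K_\infty\subset L\subset K^s$. Then every class in $H^1_\nr(L,D)$ vanishes on all decomposition groups, and $R^S(E/L)=H^1_\nr(L,D)$.
\end{lemma}
\begin{proof}
An inertia subgroup of $G_L$ has index prime to $p$ in its decomposition group. This gives the first claim.

A class in $H^1_\nr(L,D)$ comes from a finite subextension $L'/K$. Over $L'$ it is unramified at almost all places. An unramified class at a place $w$ of good reduction vanishes in $H^1(L'_w,E)$ \cite[Proposition I.3.8]{adt}. So the conditions of Definition \ref{def} fail at only finitely many places of $L'$. By the first claim and compactness, the class becomes trivial above those places in a finite extension of $L'$ inside $L$. Hence it lies in $R^S(E/L)$.
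\end{proof}

We now take the setting of \cite[Theorems 3.14 and 3.19]{gjs}. Let $\fP\in S$ and $d\geq2$. Let $\widetilde K_{d-1}/K$ be a $\Z_p^{d-1}$ extension that is totally ramified at $\fP$ and unramified elsewhere. The $\fP$-power torsion of the Carlitz module provides such extensions for every prime $\fP$ of $\FF[t]$. Put
\[
\calL=K_\infty\widetilde K_{d-1},\qquad G=\gal(\calL/K)\cong\Z_p^d,\qquad H=\gal(\calL/K_\infty)\cong\Z_p^{d-1}.
\]
{\it For the rest of the article, $E$ has good ordinary reduction outside $\fP$.}

This hypothesis forces $j(E)\in\FF$, since a non-constant $j$ has a pole at one place and a supersingular value at another. So $E$ is constant over $K^s$ and $D\cong\Q_p/\Z_p$. By the formal group argument in Lemma \ref{unr}, reduction is injective on $D$ at each place other than $\fP$, so $D$ is unramified there. Thus each $D[p^n]$ is a locally constant \'etale sheaf on the complement $U\subset\PP^1_\kappa$ of the points above $\fP$. Define
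\[
r=r(E,\fP)=\dim_{\FF_p}H^1_c(U,D[p]).
\]

We use two standard facts. First, a constructible $p$-primary sheaf on a proper curve over $\bar\FF$ has finite cohomology groups \cite[Theorem VI.2.1]{ec}, and they vanish in degrees at least $2$ \cite[Expos\'e X, \S5]{sga}. The same then holds over $\kappa$, since $\gal(\bar\FF/\kappa)$ has order prime to $p$. Second, a $\Z_p[[G]]$ module that is finitely generated over $\Z_p[[H]]$ is pseudonull if and only if it is $\Z_p[[H]]$ torsion (Venjakob; see \cite[Lemma 3.1]{hs}).

\begin{theorem}\label{thmB}
The module $R^S(E/\calL)^\vee$ embeds in $\Z_p[[H]]^r$, with cokernel finitely generated over $\Z_p$. Consequently it is zero if $r=0$, and it is not a pseudonull $\Z_p[[G]]$ module if $r>0$.
\end{theorem}
\begin{proof}
For a finite locally constant $p$-primary sheaf $M$ on $U$, we have $H^0_c(U,M)=H^2_c(U,M)=0$. So $H^1_c(U,-)$ is exact on such sheaves. Let $\pi_n:U_n\to U$ be the \'etale cover with group $H_n=H/H^{p^n}$, and put
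\[
M_n=\pi_{n*}\pi_n^*D[p^n],\qquad B_n=H^1_c(U,M_n)=H^1_c(U_n,D[p^n]).
\]
By exactness the $B_n$ form an increasing sequence. Let $B$ be their union.

Since $M_n[p]^H=D[p]$, exactness gives $B[p]^H=H^1_c(U,D[p])$. By Nakayama's lemma there is a surjection $\Z_p[[H]]^r\to B^\vee$. It induces surjections $(\Z/p^n\Z)[H_n]^r\to B_n^\vee$. As $H_n$ is a $p$-group, $M_n$ is a successive extension of $n\cdot\#H_n$ copies of $D[p]$, so $B_n$ has order $p^{rn\#H_n}$. These surjections are therefore bijective, and $B^\vee\cong\Z_p[[H]]^r$.

In the limit, the sequences relating $H^1_c(U_n,-)$ to $H^1(U_n,-)$ \cite[Proposition II.2.3]{adt} give an exact sequence
\[
\bigoplus_{w\mid\fP}H^0(\calL_w,D)\lra B\lra\varinjlim_n H^1(U_n,D[p^n])\lra\bigoplus_{w\mid\fP}H^1(\calL_w,D).
\]
The kernel of the last map consists of the classes in $H^1(\calL,D)$ that are unramified outside $\fP$ and trivial above $\fP$. By Lemma \ref{equal}, it is $R^S(E/\calL)$. Only finitely many places of $\calL$ lie above $\fP$, so the first term is cofinitely generated over $\Z_p$. Dualising gives the embedding. Since $d\geq 2$, it follows that $R^S(E/\calL)^\vee$ has $\Z_p[[H]]$ rank $r$.
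\end{proof}

\begin{corollary}\label{cor}
Let $e=\deg\fP$, and let $s$ be the largest power of $p$ dividing $e$.
\begin{enumerate}
\item If $e=1$, then $r=0$, and so $R^S(E/\calL)=0$.
\item If $E$ is defined over $\FF$, with trace of Frobenius $a$, then
\[
r=\begin{cases}0&\text{if }a^e\not\equiv1\pmod p,\\ s-1&\text{if }a\equiv1\pmod p,\\ s&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{corollary}
\begin{proof}
In both cases $D[p]$ is constant on $U_{\bar\FF}$. In case (1), this is because its monodromy has order dividing $p-1$, while the affine line has no non-trivial Galois cover of degree prime to $p$. As $H^1(\PP^1_{\bar\FF},\Z/p\Z)=0$, we obtain an exact sequence
\[
0\lra H^0(\kappa,D[p])\lra\bigoplus_{w\mid\fP}H^0(\kappa_w,D[p])\lra H^1_c(U,D[p])\lra0,
\]
where $w$ runs over the $s$ places of $K_\infty$ above $\fP$ and $\kappa_w$ is the residue field. If $e=1$, the first map is bijective. In case (2), the Frobenius of $\FF$ acts on $D[p]$ as multiplication by $a$. So $H^0(\kappa,D[p])\neq0$ exactly when $a\equiv1$, and $H^0(\kappa_w,D[p])\ne0$ exactly when $a^e\equiv1\pmod p$.
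\end{proof}

\begin{example}\label{ex}
Take $p=3$, $K=\FF_3(t)$, $\fP=(t^3-t-1)$, $S=\{\fP\}$ and
\[
E:\ y^2=x^3+x^2+1.
\]
Then $\#E(\FF_3)=6$, so $a=-2\equiv1\pmod 3$. The curve has good ordinary reduction everywhere, and the hypotheses of \cite[Theorems 3.14 and 3.19]{gjs} hold. By Corollary \ref{cor}, $r=2$. Hence $R^S(E/\calL)^\vee$ has $\Z_3[[H]]$ rank $2$ and is not pseudonull, for every $d\ge2$.

For $d=2$ this agrees with the Deuring--Shafarevich formula, which gives the $n$-th layer of the Carlitz tower the $3$-rank $2(3^n-1)$. Here $G_{K_\infty}$ acts trivially on $D$, so $\calL$ has infinitely many cyclic cubic extensions in which every place splits. Thus \cite[Lemma 3.11]{gjs} also fails in this example.
\end{example}

\begin{remark}
Let $d=2$ and $r=0$. By Lemma \ref{unr} and Theorem \ref{thmB}, $R^S(E/\widetilde K_1)$ lies in $H^1(\gal(\calL/\widetilde K_1),D^{G_\calL})$, which is a subquotient of $D$. So its dual is finitely generated over $\Z_p$. This recovers \cite[Corollary 3.15]{gjs} when $r=0$. We make no claim about that corollary when $r>0$.
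\end{remark}

\end{document}
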